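\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{main}{Main Result}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Vertices and edges without a common opposite in finite spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Busch and Van Maldeghem classified the smallest sets of vertices without a common opposite in most finite buildings of exceptional type. We extend the classification to edges, for all finite Moufang polygons and all finite buildings with a simply laced diagram, including $\mathsf{E_6}$, $\mathsf{E_7}$ and $\mathsf{E_8}$. In the Moufang case exactly one new configuration appears. It exists in every finite projective plane and disproves a conjecture of these authors. We also settle the open case of the dual Ree--Tits octagons and complete the classification for vertices of finite Moufang buildings.
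\end{abstract}
\maketitle

\section{Introduction}

A spherical building $\Delta$ gives rise to one point-line geometry for each type $i$. Its points are the vertices of type $i$, and a line consists of the vertices that complete a given panel of cotype $i$. Lines interact with opposition in a simple way: every vertex of the opposite type fails to be opposite either exactly one point of a line, or all of them. Kasikova and Van Maldeghem \cite{KVM} call any point set with this property a \emph{geometric line}.

A set of simplices of one type is a \emph{blocking set} if no simplex is opposite all of its members. If every panel lies in at least $s+1$ chambers, then a blocking set has at least $s+1$ members \cite[\S2.7]{BVM2}. Busch and Van Maldeghem determined the blocking sets of vertices having the size of a line, in \cite{BVM1} for the classical types and in \cite[Main Result A]{BVM2} for the exceptional ones. The latter result omits the types $2,4,5$ of $\mathsf{E_7}$, the types $1,\dots,6$ of $\mathsf{E_8}$, and the octagons. Moufang octagons of order $(t,t^2)$ are covered by work of Petit and Van de Voorde \cite{PV}, and those of order $(t^2,t)$ are recorded as open; see \cite[\S5.2]{BVM2}.

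Beyond vertices, it is conjectured in \cite[\S5.1]{BVM2} that a blocking set of $q+1$ flags in a projective plane of order $q$ has collinear points or concurrent lines, apart from a triangle in $\PG(2,2)$. This is false in every plane of order $q\geq3$. Take a line $\ell$, a point $p\notin\ell$ and distinct points $a_1,\dots,a_q$ of $\ell$. We call the set of flags
\[(a_1,pa_1),\ \dots,\ (a_{q-1},pa_{q-1}),\quad (a_q,\ell),\quad (p,pa_q)\]
a \emph{near-pencil}. A point on none of these $q+1$ lines is joined to $a_1,\dots,a_q,p$ by $q+1$ different lines, so no flag is opposite all members. Our first result shows that, in any rank, this is the only new example.

\begin{main}\label{A}
Let $\Delta$ be the building of a split simple group of rank at least $2$ over $\mathbb{F}_q$, and let $i,j$ be distinct types. If $i$ and $j$ are joined by a simple bond, assume that the diagram is simply laced. Then a set $T$ of $q+1$ simplices of type $\{i,j\}$ admits a common opposite, except precisely in the following cases.
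\begin{enumerate}
\item The vertices of type $i$, or those of type $j$, of the members of $T$ form a geometric line.
\item The types $i,j$ are joined by a simple bond and $T$ is a near-pencil in a residue of type $\{i,j\}$.
\end{enumerate}
\end{main}

This covers all edges in types $\mathsf{A}_n,\mathsf{D}_n,\mathsf{E_6},\mathsf{E_7},\mathsf{E_8},\mathsf{B_2}$ and $\mathsf{G_2}$. The other finite Moufang polygons have order $(s,t)$ with, say, $s<t$. There, $s+1$ flags form a blocking set exactly when their points do, because a point opposite all these points lies on $t+1>s+1$ lines.

The second result supplies the missing cases for vertices. Together with \cite{BVM1,BVM2} it covers every type of vertex in every finite irreducible Moufang building of rank at least $2$.

\begin{main}\label{B}
Let $\Delta$ be a finite Moufang octagon, or a finite thick irreducible building of rank at least $2$ with a simply laced diagram. Suppose the panels of cotype $i$ lie in $s+1$ chambers. Then $s+1$ vertices of type $i$ form a blocking set if, and only if, they form a line.

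Moreover, in every thick irreducible spherical building of rank at least $2$ with a simply laced diagram, finite or not, all geometric lines are lines.
\end{main}

For projective planes no Moufang condition is needed.

\begin{main}\label{C}
A set of $q+1$ flags of a projective plane of order $q$ is a blocking set if, and only if, its points form a line, or its lines form a pencil, or it is a near-pencil, or its points and lines are those of a subplane of order $m\geq2$, where $q=m^2+m$.
\end{main}

The last case cannot occur if $q$ is a prime power. We do not treat simple bonds in types $\mathsf{B}_n,\mathsf{C}_n,\mathsf{F_4}$, nor edges of non-split buildings of rank at least $3$. Main Result~\ref{A} does not extend as it stands to simplices with three vertices; see Section~\ref{outlook}.

Several ideas come from earlier work. Lemma~\ref{comb} is a type-free version of the combing algorithms of \cite{BVM2}, and round-up triples were introduced in \cite{KVM}. The first step for octagons adapts the arguments of \cite{PV} and \cite[\S5.1]{BVM2}. The sums of $(q-1)$th powers in Lemma~\ref{steinberg} go back to the work of Blokhuis and Wilbrink on nuclei \cite{BW}, and their connection with opposition to Sin \cite{Sin}.

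\textbf{Structure of the paper.} Section~\ref{prelim} fixes notation. Main Result~\ref{B} is proved in Sections~\ref{vertices} and~\ref{octagons}. Section~\ref{polygons} treats flags of generalised polygons and contains the proof of Main Result~\ref{C}. Main Result~\ref{A} is proved in Section~\ref{edges}.

\section{Preliminaries}\label{prelim}

\subsection{Positions and projections}
We refer to \cite{AB} for buildings. Let $\Delta$ be thick and spherical, with type set $S$, Weyl group $W=\langle s_t:t\in S\rangle$ and Weyl distance $\delta$. For $K\subseteq S$, let $w_K$ be the longest element of $W_K$. A $t$-panel is a residue of type $\{t\}$, viewed as a set of chambers. For chambers $c,x$ put $\eps(c,x)=w_S\delta(c,x)$, so that $\eps(c,x)=1$ means opposition. If $\Omega$ is a residue of type $K$, the gate property gives
\begin{equation}\label{gate}
\eps(c,x)=e\cdot\eps_\Omega(\proj_\Omega c,x)\qquad(x\in\Omega),
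\end{equation}
where $e$ is the shortest element of $\eps(c,x)W_K$.

Let $c$ be a simplex whose type is opposite $J\subseteq S$. Its \emph{position} at a chamber $x$ is
\[\pos(c,x)=\{\eps(\hat c,x):\hat c\text{ a chamber containing }c\}\in W_{S\setminus J}\backslash W.\]
Positions inherit length and Bruhat order from their shortest representatives. The position is trivial exactly when the face of type $J$ of $x$ is opposite $c$, and we then say that $x$ is opposite $c$. A residue is \emph{far} from $c$ if it contains such a chamber.

On a $t$-panel the position of $c$ is either constant, or it takes two values $e<es_t$. In the second case the larger value is taken at exactly one chamber $x$. We call $x$ the \emph{gate} of $c$, and $t$ a \emph{descent} of $c$ at $x$. Every non-trivial position has a descent. Given a family of simplices, a chamber of a panel is \emph{free} if it is the gate of none of them. Moving to a free chamber of a $t$-panel increases no position and decreases those with descent $t$. Families are allowed to have repeated members.

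\subsection{The Steinberg module}
Let $\Delta$ belong to a simply connected split group $G$ over $\mathbb{F}_q$, of characteristic $p$, with Borel subgroup $B$, simple roots $\alpha_t$ and fundamental weights $\omega_t$. The chambers are the cosets $gB$ with $g\in G(\mathbb{F}_q)$. Let $H(\lambda)$ be the space of regular functions $\sigma$ on $G$ with $\sigma(gb)=\lambda(b)\sigma(g)$ for $b\in B$.

For each vertex $u$ of type opposite $r$ there is $\sigma_u\in H(\omega_r)$, defined over $\mathbb{F}_q$, which is non-zero at $g$ exactly when $gB$ is opposite $u$. It is a translate of the coefficient of the lowest weight vector in $gv$, where $v$ is a highest weight vector of weight $\omega_r$. We use the theorem that $H((q-1)\sum_t\omega_t)$ is the Steinberg module, which is irreducible under $G(\mathbb{F}_q)$; see \cite{St} and \cite[II.3.18]{Jan}.

\begin{lem}\label{steinberg}
For each $r\in J$ let $T_r$ be a family of $q+1$ vertices of type opposite $r$ that admits a common opposite. Let $f_r(x)+1$ be the number of members of $T_r$ not opposite $x$. Then there is a chamber $x$ with $f_r(x)\not\equiv0\pmod p$ for all $r\in J$.
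\end{lem}

\begin{proof}
The function $F_r=-\sum_{u\in T_r}\sigma_u^{q-1}$ takes the values $f_r$ modulo $p$ on $G(\mathbb{F}_q)$. It is non-zero, since $f_r$ takes the value $-1$. Multiply $\prod_{r\in J}F_r$ by a non-zero element of $H((q-1)\omega_t)$ for each $t\notin J$. As $G$ is an irreducible variety, the result is a non-zero element of the Steinberg module. Restriction to $G(\mathbb{F}_q)$ is a non-zero homomorphism on this module, hence injective.
\end{proof}

A vertex is non-opposite $1$ or $q+1$ chambers of any $r$-panel. Hence
\begin{equation}\label{sum}
\text{the sum of $f_r$ over an $r$-panel is divisible by $q$.}
\end{equation}

\section{Vertices of simply laced buildings}\label{vertices}

\subsection{Blocking sets. Reduction to geometric lines}
The set $\cC$ in the next lemma is needed only in Section~\ref{edges}.

\begin{lem}\label{comb}
Suppose that all panels have at least $s+1$ chambers, and let $u_0,\dots,u_s$ be vertices of type opposite $r$. Let $I$ be empty, or consist of one type neither equal nor adjacent to $r$. Let $\cC$ be a set of chambers such that a $t$-panel meeting $\cC$ lies in $\cC$ if $t\notin I$, and has at least two chambers in $\cC$ if $t\in I$. If some chamber of $\cC$ is opposite at least one $u_k$ and non-opposite at least two, then some chamber of $\cC$ is opposite all $u_k$.
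\end{lem}

\begin{proof}
Let $d_k(x)$ be the least length of a position of $u_k$ on the residue of type $I$ through $x$. Among the chambers of $\cC$ satisfying the hypothesis, choose $x$ minimising first $\max_k d_k(x)$ and then $\sum_k d_k(x)$. Let $u_m$ be opposite $x$.

Let $u_k$ be non-opposite $x$. The length $d_k(x)$ is attained at a chamber $x_1\in\cC$ of that residue. If $u_k$ had a descent $t\notin I\cup\{r\}$ at $x_1$, then the $t$-panel would have a free chamber, because $u_m$ has no gate there. This chamber would contradict minimality. So $u_k$ has descent $r$ at $x_1$, and also at $x$, since $s_r$ commutes with $W_I$. Thus $d_k$ is smaller at all other chambers of the $r$-panel $P$ through $x$.

As $x$ is the gate of two of the vertices, $P$ has a free chamber $x'$. Suppose $x'$ is not opposite all $u_k$. By minimality it is non-opposite exactly one, say $u_0$, and then $d_0(x)\geq2$. Let $x''$ be the gate of $u_m$ in $P$. It is non-opposite $u_0$ and $u_m$, and opposite the other vertices that were non-opposite $x$. Moreover $\max_k d_k(x'')<d_0(x)$, a contradiction.
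\end{proof}

Take $I=\varnothing$ and let $\cC$ consist of all chambers. We see that a blocking set of $s+1$ vertices is a geometric line whenever all panels have at least $s+1$ chambers.

\subsection{Geometric lines}
Three vertices of one type form a \emph{round-up triple} if no vertex is opposite exactly one of them. We use two facts from \cite[\S2.7]{BVM2}. A vertex joinable to two members of a round-up triple is joinable to the third. If every round-up triple lies on a line, then all geometric lines are lines. The simply laced part of Main Result~\ref{B} therefore follows from the next proposition.

\begin{prop}
If the diagram is simply laced, then distinct members $u,v$ of a round-up triple are collinear.
\end{prop}

\begin{proof}
From any chamber, follow descents of one member of the triple until reaching a chamber opposite it. That chamber is opposite a second member. Walking back, the subword property shows that the original position of the second member is at most that of the first. This holds for each of the three members. So two of the three positions are equal and the third is at least as large. In particular, $\pos(u,x)$ and $\pos(v,x)$ are comparable for every chamber $x$.

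We now argue as in the Gelfand--Serganova theorem \cite{GS}. In an apartment containing $u$ and $v$, walk from a chamber opposite $u$ to one opposite $v$. At some step the positions change from $e<e'$ to $es_t>e's_t$. The lifting property of the Bruhat order gives $e'=es_t$, so $v$ is the image of $u$ under a reflection $s_\beta$.

Identify $u$ with $\omega_i$ and take $\beta$ positive. Using the stabiliser of $\omega_i$, we may assume $\langle\beta,\alpha_t\rangle\leq0$ for all $t\neq i$. Then
\[2=\langle\beta,\beta\rangle\leq\langle\omega_i,\beta\rangle\langle\beta,\alpha_i\rangle.\]
If $\beta=\alpha_i$, then $u$ and $v$ are collinear. Otherwise $\langle\beta,\alpha_i\rangle=1$ and $\langle\omega_i,\beta\rangle\geq2$. The roots $\alpha_i$ and $\beta-\alpha_i$ then both pair positively with $\omega_i$, and they span a system of type $\mathsf{A_2}$.

Let $R$ be a residue of rank $2$ meeting the apartment and having the corresponding three walls. The projections of $u,v$ on $R$ are opposite flags $(a,L),(a',L')$, and the least positions of $u$ and $v$ on $R$ agree. Choose $b\in L\setminus(\{a\}\cup L')$. By \eqref{gate}, at the flag $(b,ba')$ the positions of $u$ and $v$ are distinct and of equal length. They are incomparable, a contradiction.
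\end{proof}

\section{Generalised octagons}\label{octagons}

Let $\Gamma$ be a Moufang octagon of order $(s,t)$ with $s=t^2$, and let $T$ be a blocking set of $s+1$ points that is not a line. We derive a contradiction. Distances are taken in the incidence graph, and paths do not backtrack. For a point or line $z$, let $d(z)$ be its distance to $T$, and let $A(z)$ be the set of points of $T$ at that distance. Call a line $L$ \emph{full} if $A(L)=T$ and $T$ projects bijectively onto $L$.

\begin{lem}\label{full}
A line $L$ with $|A(L)|\geq2$ is full. If $z$ is a point with $|A(z)|\geq2$, then each line through $z$ is on a shortest path from $z$ to exactly one point of $A(z)$.
\end{lem}

\begin{proof}
We first prove this with ``at least one'' in place of ``exactly one'', by downward induction on $d$. For lines with $d(L)=7$ it is the blocking property. If a line $L$ through $z$ leads to no point of $A(z)$, then $d(L)=d(z)+1$ and two points of $A(L)$ project onto $z$, contrary to induction.

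Now let $d(L)\leq5$, and let $b$ be the number of points of $L$ onto which no point of $A(L)$ projects. By induction, each of these is the projection of at least $t$ points of $T\setminus A(L)$. Hence $bt\leq s+1-|A(L)|\leq b$. So $b=0$ and $L$ is full. Finally, ``exactly one'' follows by applying the first assertion to the lines through $z$.
\end{proof}

In particular, no two points of $T$ are collinear. For points $u,v$ at distance $6$ or $8$, let $\Lambda(u,v)$ be the set of middle lines of the paths of length $10$ from $u$ to $v$. Such a path is determined by its first three steps, and its second point is opposite $v$. So $|\Lambda(u,v)|$ equals $st^2$ or $(t+1)t(s-1)$, respectively.

\begin{lem}
The points of $T$ are pairwise opposite.
\end{lem}

\begin{proof}
Points pairwise at distance $4$ are collinear with a common point, so there are at most $t+1$ of them. Hence some $u,v\in T$ have distance at least $6$.

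Let $w\in T\setminus\{u,v\}$ be within distance $3$ of $L\in\Lambda(u,v)$. If $w$ is opposite $u$, then $L$ is on one of the $t+1$ shortest paths from $w$ to $u$, and likewise for $v$. If $w$ is opposite neither, then $w\in L$ and $L$ is on the shortest path from $w$ to $u$ or to $v$. So at most $(s-1)(t+1)<|\Lambda(u,v)|$ lines of $\Lambda(u,v)$ have $d\leq3$. Any other one is full. Thus any two points of $T$ are joined by a path of length $10$, and they have distance at least $6$.

Suppose $u,v$ have distance $6$. Take an apartment $(x_j)_{j\bmod16}$ with $u=x_{-3}$ and $v=x_3$. The line $L=x_0$ is full, with $d(L)=3$. Every line $M$ opposite $L$ and at distance $5$ from $u$ and $v$ is then full as well. So $T$ is the set of points at distance $3$ from $L$ and $5$ from $M$.

Let $V_j$ be the root group fixing all neighbours of $x_{j-3},\dots,x_{j+3}$. Then $V_4$ fixes $x_0$ and $x_8$, so it stabilises $T$. The group $V_1$ fixes $u$, $v$ and all points of $L$, so it fixes $T$ pointwise. Hence $[V_1,V_4]\subseteq V_2V_3$ fixes $x_{-3}$, and is therefore trivial. But in a Moufang octagon, root groups whose indices differ by $3$ do not commute \cite[(16.9)]{TW}.
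\end{proof}

\begin{lem}\label{sub}
For distinct $u,v\in T$, every line of $\Lambda(u,v)$ is at distance $5$ from all points of $T$. Moreover, $T$ lies in a suboctagon of order $(1,t)$.
\end{lem}

\begin{proof}
Let $Z$ be the set of points at distance $4$ from at least two points of $T$. By Lemma~\ref{full}, each is at distance $4$ from exactly $t+1$ of them. For a point $y\neq u$ collinear with $u\in T$, let $n(y)$ count the points of $T\setminus\{u\}$ not opposite $y$. Then $n(y)$ is $t$ times the number of points of $Z$ collinear with $y$. The values $n(y)$ on a line through $u$ add up to $s$.

Consider a path $u,N,y,K,x,L$ with $L\in\Lambda(u,v)$ and $K\cap Z=\varnothing$. Since $x\notin Z$, we have $d(L)=5$, so $L$ is full. All points of $T\setminus\{u\}$ are then at distance $7$ from $K$ and project onto $x$. Hence $n(y)=0$.

If $n(y)<s=t^2$, then some $v\in T$ is opposite $y$ and some line $K\neq uy$ through $y$ misses $Z$. The previous paragraph gives $n(y)=0$. So $n(y)\in\{0,s\}$. For any $L\in\Lambda(u,v)$ the corresponding point $y$ is opposite $v$. Thus $n(y)=0$ and $K\cap Z=\varnothing$, and the first assertion follows.

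Let $Y$ be the set of points with $n(y)=s$, so $|Y|=(t+1)(t^2+1)$. A line $K\neq uy$ through $y\in Y$ contains at most one point of $Z$. Otherwise it would lie in some $\Lambda(v,v')$, although $d(K)=3$. As $n(y)=t^2$, it contains exactly one.

It follows that each line meeting $T\cup Y\cup Z$ has exactly one point in $Y$ and one in $T\cup Z$. Collinearity thus defines a bipartite graph of valency $t+1$ and girth at least $8$, with parts of size $(t+1)(t^2+1)$. This is the incidence graph of a generalised quadrangle, and its vertices and edges form the required suboctagon.
\end{proof}

Let $X$ and $\cF$ be the point set and line set of this suboctagon. It is the only suboctagon of order $(1,t)$ through any two of its opposite points. Indeed, the neighbours of one point are the projections of the other, and one continues by connectedness. The automorphism group of $\Gamma$ is transitive on pairs of opposite points. Hence any two opposite points of $X$ lie in an image of $T$ contained in $X$.

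We have $|\cF|=(t+1)^2(t^2+1)$, and exactly $|\cF|(s-1)t$ further lines meet a line of $\cF$. For each remaining line $L$, let $h(L)$ be the number of lines of $\cF$ at distance $4$. Counting paths gives $\sum h(L)=|\cF|(s-1)t^4$.

Two lines of $\cF$ at distance $4$ from $L$ are opposite, by convexity of the suboctagon. They contain opposite points $u,v\in X$ with $L\in\Lambda(u,v)$. By Lemma~\ref{sub}, $h(L)\geq2$ therefore implies $h(L)\geq s+1$. Each line of $\cF$ is opposite $t^4$ lines of $\cF$, so $\sum h(L)(h(L)-1)\leq|\cF|t^4(s-1)$. The number of lines with $h(L)\geq1$ is thus at least
\[\sum_L\Bigl(h(L)-\frac{h(L)(h(L)-1)}{s+1}\Bigr)\geq|\cF|\,\frac{t^6(t^2-1)}{t^2+1}.\]
Since $\Gamma$ has $(t+1)(t^3+1)(t^6+1)$ lines, we obtain
\[1+t(t^2-1)+\frac{t^6(t^2-1)}{t^2+1}\leq(t^2-t+1)(t^4-t^2+1).\]
For $t=2$ this reads $45.4\leq39$. For $t\geq3$ the left side exceeds $t^6-2t^4$ and the right side does not. This contradiction completes the proof of Main Result~\ref{B}.

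\section{Flags of generalised polygons}\label{polygons}

\subsection{Projective planes}

\begin{proof}[Proof of Main Result~\ref{C}]
All listed sets are blocking sets; for subplanes the argument is the same as for near-pencils. Conversely, let $(p_k,L_k)$, $0\leq k\leq q$, be a blocking family whose point set $P$ is not a line and whose line set $\cL$ is not a pencil. By \cite{BB}, at most $q+1$ points can meet all lines only if they form a line. So the number $e$ of \emph{external} lines, missing $P$, is positive. Dually, so is the number $e^*$ of \emph{uncovered} points, on no line of $\cL$.

Every line through an uncovered point meets $P$. Hence $|P|=q+1$, and dually $|\cL|=q+1$. A \emph{secant} is a line with at least two points in $P$, and a \emph{multiple point} is the dual notion. A \emph{nucleus} is a point outside $P$ on no external line, or equivalently on no secant. Uncovered points are nuclei. Dually, external lines contain no multiple points, so a multiple point lies in $P$ or is a nucleus. With the dual statement this gives:
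\begin{center}
if a multiple point lies on a secant, then the point is in $P$ and the secant is in $\cL$.
\end{center}

Suppose $p_j\in L_i$ for some $i\neq j$. Choose $a\in P\setminus L_i$, and $M\in\cL$ not through $p_j$. The secants $L_i$ and $ap_j$ belong to $\cL$ and meet $M$ in multiple points. So $P$ contains a triangle of multiple points. Joining to these shows that every point of $P$ is multiple. Thus all secants lie in $\cL$, and dually all multiple points lie in $P$. Therefore $(P,\cL)$ is a possibly degenerate subplane containing a triangle, which gives the last two cases.

Suppose there are no such $i,j$. Then all multiple points are nuclei, so the number $\nu$ of nuclei exceeds $e^*$. We show that $\nu\leq e$. Then $e^*<e$, and dually $e<e^*$, which is absurd.

Let a longest secant $\ell$ have $n$ points in $P$, and call its other $d=q+1-n\geq1$ points \emph{holes}. Each hole is on at least $n-1$ external lines, so $e\geq(n-1)d$. If $d=1$, then $\nu\leq q-1\leq e$. If $2\leq d\leq n$, fix two points of $P\setminus\ell$. A nucleus is determined by the two distinct holes onto which it projects them, so $\nu\leq d(d-1)\leq e$.

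Finally let $n<d$, and write $q=m^2+m$ with $m>0$ real. If $n\geq m+1$, then $e\geq(n-1)d\geq m(q-m)=m^3$. If $n\leq m+1$, then
\[e=\sum_{L\text{ secant}}(|L\cap P|-1)-q\geq\frac{q(q+1)}{n}-q\geq m^3.\]
By Cauchy--Schwarz, the external lines cover at least $e(q+1)^2/(e+q)$ points. So $\nu\leq q^2-e(q+1)^2/(e+q)$. This bound decreases with $e$ and equals $m^3$ at $e=m^3$. Hence $\nu\leq e$.
\end{proof}

\subsection{Quadrangles and hexagons}
Let $c_0,\dots,c_s$ be a blocking family of flags in a generalised $n$-gon of order $(s,s)$, where $n\in\{4,6\}$ and $s\geq2$. For a vertex $v$ of the incidence graph put
\[\lambda_k(v)=n-1-\operatorname{dist}(v,c_k),\qquad f(v)=|\{k:\lambda_k(v)>0\}|-1.\]
We describe $v$ by its list of \emph{values} $(\lambda_0(v),\dots,\lambda_s(v))$. An edge is opposite $c_k$ exactly when $\lambda_k$ vanishes at both ends.

One neighbour $\pi_k(v)$ of $v$ has $\lambda_k=\min(\lambda_k(v)+1,n-1)$. Every other neighbour $u$ has $\lambda_k(u)=\max(\lambda_k(v)-1,0)$, and satisfies $\pi_k(u)=v$ if $\lambda_k(v)>0$. As before, a neighbour is \emph{free} if it is none of the $\pi_k(v)$. Call $v$ \emph{saturated} if it has no free neighbour, that is, if the $\pi_k(v)$ are distinct.

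\begin{prop}\label{quadhex}
For every edge $vv'$, the product $f(v)f(v')$ is divisible by $s$.
\end{prop}

\begin{proof}
\textbf{Claim 1.} \emph{If the maximum value $m\geq1$ at $v$ occurs at least twice, then $v$ is saturated and all values are at least $m-1$.}

Otherwise some neighbour differs from all $\pi_k(v)$ with $\lambda_k(v)\geq m-1$. It is unsaturated, and its maximum $m-1$ occurs at least twice. Repeating, we reach an unsaturated vertex with all values $0$. This gives an edge opposite all $c_k$.

\smallskip\noindent\textbf{Claim 2.} \emph{If the maximum at $v$ is $2$, occurs once, and $f(v)\geq1$, then every $\pi_k(v)$ equals some $\pi_j(v)$ with $\lambda_j(v)>0$.}

Otherwise $\pi_k(v)$ is unsaturated and has the maximum $1$ at least twice.

\smallskip\noindent\textbf{Claim 3.} \emph{No vertex with maximum $3$ has both a value $2$ and a value $0$.}

Let $v$ be such a vertex. By Claim~1 the value $3$ occurs once. A free neighbour would violate Claim~2, so $v$ is saturated. If $\lambda_k(v)=1$, then $\pi_k(v)$ violates Claim~1. If the value $2$ occurs at $k$ and at another index, then $\pi_k(v)$ has values $3,2,1,0$, which we have just excluded. After renumbering, $v=(3,2,0,\dots,0)$ and $\pi_1(v)=(2,3,0,\dots,0)$.

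\emph{Let $n=4$.} Then $c_0$ consists of $v$ and $v_1=\pi_0(v)=(3,1,0,\dots,0)$. So each $c_k$ with $k\geq2$ is opposite $c_0$, and by symmetry opposite $c_1$. If $s=2$, applying $\pi_2$ repeatedly to $v_1$ gives $(2,0,1)$, $(1,0,2)$ and, by Claim~2, $(0,1,3)$. This is impossible, as $c_2$ is opposite $c_1$.

If $s\geq3$, Claim~2 gives $u=\pi_2\pi_2(v)=(1,0,2,1,\dots,1)$. Suppose $\pi_3(u)\neq\pi_2(u)$. Then $\pi_3(u)=(0,0,1,2,0,\dots,0)$ by Claim~1. Claim~2 then yields a vertex of $c_3$ with $\lambda_1=1$, again impossible. So the vertex $\pi_2(u)$ of $c_2$ is adjacent to a vertex of $c_3$. By symmetry, the vertex of the same type of $c_3$ is adjacent to a vertex of $c_2$. There are no $4$-cycles, so $c_2$ and $c_3$ share a vertex. That vertex violates Claim~1.

\emph{Let $n=6$.} Put $v_j=\pi_0^j(v)$, so $v_1=(4,1,0,\dots,0)$. Successively for $j=1,2$ we have $\pi_k(v_j)=v_{j+1}$ for all $k\geq2$, since otherwise $\pi_k\pi_k(v_j)$ violates Claim~1. Thus $c_0$ consists of
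\[v_2=(5,0,1,\dots,1)\quad\text{and}\quad v_3=(5,0,2,\dots,2).\]
In particular, the two flags with values $3$ and $2$ at a vertex such as $v$ are always opposite, whereas $c_0$ and $c_2$ are not. By symmetry $\lambda_2$ takes the values $1,2$ on $c_1$, so $\lambda_1$ takes the values $1,2$ on $c_2$.

A free neighbour $u=(4,0,1,\dots,1)$ of $v_3$ would give $\pi_1\pi_1(u)=(2,2,0,\dots,0)$, against Claim~1. So $v_3$ is saturated and $w=\pi_2(v_3)=(4,0,3,1,\dots,1)$. As $c_0,c_2$ are not opposite, neither $(3,0,2,0,\dots,0)$ nor $(2,0,3,0,\dots,0)$ occurs. Hence $w$ is saturated, and so is $\pi_2(w)=(3,0,4,0,\dots,0)$. Then $\pi_2\pi_2(w)$ is a vertex of $c_2$ with $\lambda_1=0$, a contradiction.

\smallskip\noindent\textbf{Claim 4.} \emph{Let $n=6$. If $\lambda_0(v)=4$, all other values are at most $2$, and both $2$ and $0$ occur, then all $\pi_k(v)$ coincide. A vertex with a single value $5$, a value $4$ and a value at most $2$ is saturated.}

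Suppose $u=\pi_k(v)\neq\pi_0(v)$. We exclude $\lambda_k(v)=2,0,1$ in this order. In the first case $u$ violates Claim~1. In the second, $\pi_k(u)$ has values $2,2,0$ and maximum at most $3$, against Claim~1 or~3. In the third, $u$ violates Claim~3. For the last assertion, a free neighbour would be unsaturated, and its free neighbour would violate Claim~3.

\smallskip
Call an edge \emph{shallow} if both ends have maximum $2$ and satisfy $1\leq f\leq s-1$. By Claim~1 the maximum then occurs once at each end.

\smallskip\noindent\textbf{Claim 5.} \emph{If $vv'$ is shallow and $\lambda_0(v)=2$, then $\pi_k(v)\neq\pi_0(v)$ for all $k\neq0$.}

Let $\lambda_1(v')=2$ and $v_j=\pi_0^j(v)$. Suppose $\pi_k(v)=v_1$ with $k\neq0$. At $v_1$ we have $\lambda_0=3$ and $\lambda_1=0$, so by Claim~3 all other values are at most $1$. Claim~1 forces $\pi_k(v_1)=v_2$. For $n=4$ the vertex $v_2$ violates Claim~3.

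For $n=6$, the triple $(\lambda_0,\lambda_k,\lambda_1)$ equals $(4,2,0)$ at $v_2$. It equals $(5,3,1)$ at $v_3$ by Claim~4, and $(5,4,{\leq}2)$ at $v_4$ by Claim~1. By Claim~4, both $v_4$ and $u=\pi_k(v_4)$ are saturated. Since $\pi_0(u)=v_4$, all $\lambda_j$ with $j\neq0,k$ vanish at $v_4$, hence at $u$ and at $u'=\pi_k(u)$. Now $\pi_0(u')=\pi_k(u')$, so $u'$ has a free neighbour $u''$. There $\lambda_k=4$, $\lambda_0=2$ and the other values are $0$. But $\pi_1(u'')\neq u'=\pi_k(u'')$, against Claim~4.

\smallskip\noindent\textbf{Claim 6.} \emph{In the graph induced on the vertices with $f\neq0$, a component containing a shallow edge has $f(v)f(v')=s$ on all its edges.}

Let $vv'$ be shallow, with $\lambda_0(v)=2$. For a neighbour $u$ of $v$, the number $f(u)$ counts the $k\neq0$ with $\pi_k(v)=u$. These numbers add up to $s$, and they are less than $s$ because $1\leq f(v')<s$. If $f(u)\neq0$, then Claims~5, 2 and~1 show that $vu$ is shallow and that exactly one of these $k$ has $\lambda_k(v)=1$.

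So all edges of the component are shallow, and its adjacency matrix $N$ satisfies $N\mathbf1=f$ and $Nf=s\mathbf1$. Then $N^2/s$ is stochastic and fixes $f$. By the maximum principle, $f$ is constant on each side of the bipartition. The claim follows.

\smallskip
Now suppose the proposition fails. Then the graph induced on the vertices with $f\not\equiv0\pmod s$ has a component $D$ containing an edge but, by Claim~6, no shallow edge. As in \eqref{sum}, the sum of $f$ over the neighbours of a vertex is divisible by $s$. So all valencies in $D$ are at least $2$. A vertex with $f\neq0$ and maximum at most $1$ is saturated, and all its neighbours have $f=0$. So each vertex of $D$ has maximum at least $2$. It also has a value $0$, since $f\neq s$, and hence its maximum occurs once.

Choose $v\in D$ with least maximum $m=\lambda_0(v)$, and a neighbour $v'\neq\pi_0(v)$ in $D$. By minimality, $v$ has a value $m-1$ and $v'$ has maximum $m$. If $m=2$, then $vv'$ is shallow. The case $m=3$ contradicts Claim~3. If $m=5$, then $v$ is saturated. Taking $j$ with $\lambda_j(v)=0$, a free neighbour of $\pi_j(v)$ violates Claim~3.

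If $m=4$, Claim~3 forces $v$ to be saturated with values $(4,3,\dots,3,0)$, up to order. The same holds for $v'$, so $s=2$ and $v=(4,3,0)$. Then $D$ contains $\pi_0(v)=(5,2,0)$. Its other neighbour in $D$ is $(4,1,0)$ or $(5,1,0)$, and the latter has a neighbour $(4,0,1)$. Either way $D$ contains a vertex with maximum $4$ and no value $3$, a contradiction.
\end{proof}

\section{Edges of split buildings}\label{edges}

We prove Main Result~\ref{A}. The sets in (1) are clearly blocking. So are those in (2), because a chamber opposite all members would project to a common opposite in the residue.

Conversely, let $T=\{c_0,\dots,c_q\}$ be a blocking set not as in (1), and let $J=\{r,r'\}$ be opposite its type. By Lemma~\ref{comb}, each of its two families of vertices has a common opposite. Lemma~\ref{steinberg} provides a chamber at which $f_rf_{r'}\not\equiv0\pmod p$. Call such a chamber \emph{balanced}. It is opposite at least one vertex of each family.

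\subsection{Reduction to rank two}

\begin{lem}\label{start}
The types $r,r'$ are joined by a simple bond, and $T$ projects onto a near-pencil in some residue of type $J$ that is far from all $c_k$.
\end{lem}

\begin{proof}
Suppose $r,r'$ are not adjacent. By \eqref{sum}, Lemma~\ref{comb} applies with $I=\{r'\}$ and $\cC=\{x:f_{r'}(x)\not\equiv0\}$. So there is $x\in\cC$ with $f_r(x)=-1$. Let $\Omega$ be the residue of type $S\setminus\{r\}$ through $x$. By \eqref{gate}, a chamber of $\Omega$ is opposite $c_k$ exactly when it is opposite, in $\Omega$, the vertex $\proj_\Omega c_k$. Since $f_{r'}(x)\notin\{0,q\}$, either $x$ itself or a second application of Lemma~\ref{comb} gives a common opposite. Hence $r,r'$ are adjacent.

Among the residues $R$ of type $J$ containing a balanced chamber, choose one minimising the sum over $k$ of the least length of a position of $c_k$ on $R$. Suppose $R$ is not far from $c_0$. By \eqref{sum} we can follow descents of $c_0$ inside $R$ through balanced chambers, up to a chamber $x$ where its position is least. There $c_0$ has a descent $l\notin J$.

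Deleting the bond $rr'$ splits the diagram in two; say $l$ is on the side of $r$. Since $x$ is balanced, the position of some $c_m$ lies in $W_{S\setminus\{r\}}$. It is represented by a word in the types on the side of $r'$, which commutes with $s_l$. So $c_m$ has no gate in the $l$-panel through $x$, and this panel has a free chamber. That chamber is balanced, and its residue of type $J$ contradicts minimality.

Thus $R$ is far from all $c_k$. By \eqref{gate} the projections form a blocking family in $R$ with a balanced chamber. Proposition~\ref{quadhex} shows that $R$ is a plane. Lines and pencils give $f_rf_{r'}\equiv0$, so by Main Result~\ref{C} the projections form a near-pencil.
\end{proof}

From now on the diagram is simply laced. It remains to show that $T$ itself is a near-pencil.

\subsection{Two lemmas in the residues}

\begin{lem}\label{solid}
A blocking family of $q+1$ point-line flags $(p_k,L_k)$ of $\PG(3,q)$ that projects from a point $X$ onto a near-pencil lies in a plane.
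\end{lem}

\begin{proof}
A line $y$ meeting a secant $p_jp_k$ meets some $L_m$. Otherwise two of the planes $\langle y,p_m\rangle$ coincide, and a remaining plane through $y$ gives a common opposite.

The last two flags of a near-pencil form a triangle with any other flag. Number such a triple so that $L_k$ projects onto the image of $p_kp_{k+1}$, with indices modulo $3$. It suffices to show that $p_{k+1}\in L_k$.

Suppose $p_1\notin L_0$. Put $N=p_0p_1$ and $E=\langle X,L_0\rangle$. Each $L_m$ with $m\neq0$ meets $E$ in one point, whose image is a point of the near-pencil. So some $b\in N$ lies on none of the $q+1$ lines. Every line through $b$ meets some $L_m$. By \cite{BB}, the planes $\langle b,L_m\rangle$ are therefore the $q+1$ distinct planes through a line. This line lies in $E$ and meets $L_1$, so it is $N$.

Hence $L_2$ meets $N$, necessarily in $p_0$. As $L_1,L_2,N$ are not coplanar, $p_2\notin L_1$. We have shown that $p_1\notin L_0$ implies both $p_0\in L_2$ and $p_2\notin L_1$. Shifting indices, $p_2\notin L_1$ implies $p_1\in L_0$, a contradiction.
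\end{proof}

\begin{lem}\label{dense}
Let $\Sigma$ be a non-empty set of chambers of a split building that meets no panel in exactly one chamber. If $\omega_t$ is minuscule, then an element of $H(\omega_t)$ vanishing on $\Sigma$ vanishes on all chambers.
\end{lem}

\begin{proof}
An apartment containing a chamber $x$ and a vertex $y$ of type $t$ identifies $y$ with a weight $\mu\in W\omega_t$, where $x$ is the dominant chamber. We prove vanishing at $y$, for all $x\in\Sigma$, by downward induction on $\mu$. If $\mu\neq\omega_t$, then $\langle\mu,\alpha_j^\vee\rangle=-1$ for some $j$. The orbit of $y$ under the corresponding $\mathsf{SL}_2$ is a line. Its points correspond to the chambers $x'$ of the $j$-panel through $x$, and the point belonging to $x'$ has weight $s_j\mu$ relative to $x'$. By induction the function vanishes at two points of this line. By linearity it vanishes at $y$.
\end{proof}

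\subsection{End of the proof}
Let $w\in W$ map a pair of simple roots $\{\alpha_t:t\in I\}$ onto $\{\alpha_r,\alpha_{r'}\}$. Let $\cR(w)$ be the set of residues of type $I$ containing a near-pencil $d_0,\dots,d_q$ with $ww_I\in\pos(c_k,d_k)$ for all $k$. Then $d_k$ is the projection of $c_k$. By Lemma~\ref{start}, $\cR(1)\neq\varnothing$.

Call a residue $\Omega$ \emph{flat} if the simplices $\proj_\Omega c_k$ are faces of chambers of a single residue of rank $2$ in $\Omega$. Projections compose and do not increase the rank of a residue. So flatness passes to subresidues of rank at least $2$.

Let $R\in\cR(w)$ and $l\notin I$, and let $Q\supseteq R$ have type $K=I\cup\{l\}$.
\begin{enumerate}
\item[(a)] Suppose $w\alpha_l<0$. Then $ww_I$ is the longest element of $wW_K$. By \eqref{gate}, every residue opposite $R$ in $Q$ belongs to $\cR(w_1)$, where $w_1$ is the shortest element of $wW_K$.
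\item[(b)] Suppose $w\alpha_l>0$ and $Q$ is flat, with rank $2$ residue $R'$. The projection of $R'$ on $R$ contains a near-pencil, so it is $R$. Hence $R'$ is equal to $R$ or opposite $R$ in $Q$. Equality forces $w_Kw_I$ to fix $w^{-1}(\omega_r+\omega_{r'})$, whose stabiliser in $W_K$ lies in $\langle s_l\rangle$. In that case $Q$ is reducible, the $c_k$ have no gates in its $l$-panels, and any other residue of type $I$ serves as $R'$. So we may take $R'$ opposite $R$, of type $I'$ say. Then $R'\in\cR(ww_Kw_{I'})$, and this element is longer than $w$. By (a), all residues opposite $R'$ in $Q$ belong to $\cR(w)$.
\end{enumerate}

\begin{lem}\label{flat}
If $R\in\cR(w)$ and $w\alpha_l>0$, then $Q$ is flat.
\end{lem}

\begin{proof}
We use induction on the length of $w$. If $w=1$, then $T$ projects onto a blocking family of edges in $Q$. There is nothing to prove if $Q$ is reducible, and otherwise Lemma~\ref{solid} applies.

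If $w\neq1$, choose $l'$ with $w\alpha_{l'}<0$. Let $\Omega\supseteq Q$ have type $I\cup\{l,l'\}$. It suffices to show that $\Omega$ is flat. Applying (a) repeatedly inside $\Omega$, we find $R_0\in\cR(w_2)$ in $\Omega$, where $w_2$ is the shortest element of $wW_{I\cup\{l,l'\}}$. Let $I_0$ be the type of $R_0$, and put $e_k=\proj_\Omega c_k$. In $\Omega$, the members of $\cR(w_2)$ are far from each $e_k$. The simplex $e_k$ contains an edge of type opposite $I_0$, and possibly further vertices.

By induction, each residue of rank $3$ in $\Omega$ through a member of $\cR(w_2)$ is flat. So (b) lets us pass from that member to any residue opposite the corresponding $R'$. Let $\Sigma$ be the union of the residues reached from $R_0$ by such steps. Every panel of $\Omega$ meeting $\Sigma$ has at least $q$ chambers in $\Sigma$. Thus Lemma~\ref{dense} applies in $\Omega$.

Suppose the $e_k$ have vertices $z_k$ of type opposite some $t\notin I_0$. In a step involving the type $t$, they all project to the vertex defining $R'$, so the functions $\sigma_{z_k}$ are proportional on that residue of rank $3$. In the other steps the vertex of type $t$ does not change. Hence $\sigma_{z_k}/\sigma_{z_0}$ is constant on $\Sigma$. The weight $\omega_t$ is minuscule for $\Omega$: the only non-minuscule node in rank $4$ is the centre of $\mathsf{D_4}$, and that lies in $I_0$. By Lemma~\ref{dense}, all $z_k$ coincide.

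If $\Omega$ is reducible, the component of the diagram containing $I_0$ has rank at most $3$, and $\Omega$ is now flat. Two cases remain.

\emph{Suppose $\Omega$ has type $\mathsf{A_4}$ or $\mathsf{D_4}$ and $I_0$ contains an end node.} View the edges as point-line flags $(p_k,L_k)$ of $\PG(4,q)$ or of a hyperbolic quadric in $\PG(7,q)$. Consider the functions $\sigma_u$ for all points $u$ on the lines $L_k$. On each residue of rank $3$ used above they span a space of dimension $3$. This space restricts injectively to every residue opposite $R'$. Hence every linear relation among the $\sigma_u$ on $R_0$ holds on $\Sigma$, and by Lemma~\ref{dense} on $\Omega$. So the $L_k$ span a plane. On the quadric this plane is singular, since it contains three non-concurrent singular lines.

\emph{Suppose $\Omega$ has type $\mathsf{A_4}$ and $I_0=\{2,3\}$.} The edges are line-plane flags $(L_k,E_k)$, and $R_0$ is the residue of a point $X$ in a solid $\Pi$. By flatness of the residue of $\Pi$, the points $L_k\cap\Pi$ span a plane $E$. For each $X'\in\Pi\setminus E$, the flag $(X',\Pi)$ defines a member of $\cR(w_2)$. By flatness of the residue of $X'$, some line through $X'$ meets all $L_k$. Two skew lines $L_j,L_k$ would therefore span $\Pi$, although $\Pi$ contains neither. So the $L_k$ meet pairwise. They are not coplanar, hence they are concurrent. Dually, the $E_k$ lie in a solid.

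In both cases any further common vertices of the $e_k$ are incident with the subspaces just found. So $\Omega$ is flat.
\end{proof}

Choose $w$ of maximal length with $\cR(w)\neq\varnothing$. By Lemma~\ref{flat} and (b), $w\alpha_l<0$ for all $l\notin I$. Then $ww_I$ makes every simple root negative, so $ww_I=w_S$. This means that $c_k$ is a face of $d_k$ for every $k$. Thus $T$ is a near-pencil in a residue, and Main Result~\ref{A} is proved.

\section{Further outlook}\label{outlook}

For simplices with three vertices there are new examples over every finite field. In $\PG(3,q)$, take a plane $E$, a line $\ell=\{a_0,\dots,a_q\}$ in $E$, a point $p\in E\setminus\ell$, and a line $M\not\subseteq E$ through $p$. Consider the $q+1$ chambers
\[(a_k,\ pa_k,\ \langle M,a_k\rangle)\quad(1\leq k<q),\qquad(a_q,\ \ell,\ E),\qquad(p,\ M,\ \langle M,a_0\rangle).\]
Suppose $(X,y,\Pi)$ is opposite all of them. The planes force $X\in\langle M,a_q\rangle\setminus E$. The points force $\Pi\cap\ell=\{a_0\}$ and $p\notin\Pi$. The point $y\cap E$ then lies on $pa_q$. So $y\subseteq\langle M,a_q\rangle$, and $y$ meets $M$, a contradiction.

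These chambers therefore form a blocking set. None of their three vertex sets is a line, and $\ell$ and $M$ are skew. By Main Results~\ref{A} and~\ref{B}, their faces of any two given types do admit a common opposite. The classification of the smallest blocking sets of simplices with three or more vertices remains open.

\end{document}
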